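\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\nn}{\hat{\mathfrak{n}}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\mathrm{St}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
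\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Eisenstein congruences for split groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harder and Bergstr\"om--Dummigan predict that primes dividing Langlands--Shahidi $L$-values give rise to congruences between Eisenstein series and cusp forms. We prove a function field version of this prediction for every maximal Levi subgroup of every split adjoint group. The inducing representation is assumed to be generic, tempered and supercuspidal at one place, and we exclude an exceptional locus that is independent of the auxiliary level. The proof rests on the integrality of the pairing of two Poincar\'e series, whose continuous part is a Grothendieck residue. The same method gives a level raising theorem with no hypothesis on residual images.
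\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & 11F33; 11F70, 11R58 \\
\textbf{Keywords} & Eisenstein congruence, function field, Poincar\'e series, level raising
\end{tabular}}

\tableofcontents

\section{Introduction}
Let $F$ be the function field of a smooth, projective, geometrically connected curve $X$ over $\F_q$, of characteristic $p$. Let $G$ be a split adjoint group, $P=MN$ a maximal parabolic subgroup, and $\tau$ a cuspidal automorphic representation of $M(\A)$. Its unramified twists $\tau_t$ are indexed by $t\in\CC^\times$. At an unramified place $v$, the representation $\tau_t$ has a Satake parameter $x_v(t)$ in the dual torus. This is also the Satake parameter of the Eisenstein series induced from $\tau_t$.

The dual Levi subgroup $\hat M$ acts on the nilradicals $\nn^+$ and $\nn^-$ of two opposite parabolic subalgebras. For a finite set $S$ containing the ramified places, put
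\begin{equation}\label{eqn:L}
L^S_\pm(t):=\prod_{v\notin S}\det\left(1-q_v^{-1}x_v(t)\mid\nn^\pm\right)^{-1}.
\end{equation}
With $t=q^{-s}$, the function $L^S_+$ is the Langlands--Shahidi product $\prod_i L^S(1+is,\tau,r_i)$, and $L^S_-$ is the same product for $(\check\tau,-s)$. We are concerned with the following problem.
\begin{center}
When is the Eisenstein series induced from $\tau_t$ congruent to a cusp form on $G$?
\end{center}

Over $\Q$, an answer was conjectured by Harder \cite{Har} for $\mathrm{GSp}(4)$, and by Bergstr\"om--Dummigan \cite{BD} for all split groups. A large prime dividing a normalized critical value of a partial $L$-function $L(1+is,\tau,r_i)$ should produce such a congruence. We transcribe this to function fields as follows.

\begin{conj}[after Harder and Bergstr\"om--Dummigan]\label{conj:HBD}
Let $\tau$ be tempered and unramified outside $S$. Let $\lambda$ be a prime of $\Qb$ of sufficiently large residue characteristic, and let $t_0$ be a $\lambda$-adic unit. If $\lambda$ divides both $L^S_+(t_0)$ and $L^S_-(t_0)$, then there is a cuspidal automorphic representation of $G(\A)$, unramified outside $S$, whose Satake parameters are congruent to the $x_v(t_0)$ modulo $\lambda$.
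\end{conj}

Two $L$-values appear because $F$ has no Archimedean place. If one singles out a place $\infty\in S$ at which $\tau$ is unramified, and takes for $t_0$ a zero of the factor removed from $L_-$ at $\infty$, then only the condition on $L_+$ remains, as in \cite{BD}. The choice of $\infty$ plays the part of the weight.

Let us recall some earlier work.
\begin{itemize}
\item For $\mathrm{GL}(2)$ over $\Q$ the subject goes back to Ramanujan and to Mazur \cite{Maz}. Congruences caused by removed Euler factors, said to be \emph{of local origin}, are studied by Dummigan--Fretwell \cite{DF}.
\item Cases of Harder's conjecture are proved by Chenevier--Lannes \cite{CL} and by Atobe--Chida--Ibukiyama--Katsurada--Yamauchi \cite{ACIKY}. Evidence for other groups is collected in \cite{BD}.
\item Over function fields, the Eisenstein ideal of Drinfeld modular curves is studied by Tamagawa \cite{Tam}, P\'al \cite{Pal} and Papikian--Wei \cite{PW}. These works concern $\mathrm{GL}(2)$.
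\end{itemize}

In this article $G$ and $M$ may be of any type. We fix $\tau$ and $S$, and remove in addition the Euler factors at an arbitrary finite set $\Sigma$.

\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:congruence}]\label{thm:A}
Suppose that $\tau$ is globally generic with central character of finite order, tempered outside a sufficiently large $S$, and supercuspidal at one place. There are an integer $n\geq1$ and a nonzero $\Delta\in\Qb[t^{\pm1}]$, depending only on $\tau$ and $S$, with the following property.

Let $\lambda\nmid n$ be a prime of $\Qb$, let $\Sigma$ be a finite set of places disjoint from $S$, and let $t_0$ and $\Delta(t_0)$ be $\lambda$-adic units. For each $v\in\Sigma$, assume that $\lambda\nmid|G(k_v)|$ and that $x_v(t_0)$ is regular modulo $\lambda$ in the sense of \eqref{eqn:regular}. If $\lambda$ divides $L_+^{S\cup\Sigma}(t_0)$ and $L_-^{S\cup\Sigma}(t_0)$, then there is a generic cuspidal representation of $G(\A)$, unramified outside $S\cup\Sigma$ and Iwahori-spherical at $\Sigma$, whose parameters are congruent to $x_v(t_0)$ for all $v\notin S$. On the level of Hecke algebras, the congruence holds modulo the greatest common divisor of the two $L$-values.
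\end{thm}

\begin{rem}
Theorem \ref{thm:A} is weaker than Conjecture \ref{conj:HBD}, because of the assumptions on $\tau$ and $\Sigma$ and because the zeros of $\Delta$ are excluded. For any one $\Sigma$ it might say nothing. Its strength is that $n$ and $\Delta$ do not depend on $\Sigma$. Proposition \ref{prop:many} gives conditions under which it yields congruences modulo infinitely many primes for a single $\tau$. The examples include $\mathrm{GL}(1)\times\mathrm{SO}(2k+1)\subset\mathrm{SO}(2k+3)$ and the Levi subgroup of type $E_7$ in $E_8$.
\end{rem}

The method is as follows. The Whittaker--Poincar\'e series $\Poi$ is a compactly supported function with integral values. For an integral Hecke operator $h$, the suitably normalized integration pairing $\Phi(h)$ of $h\Poi$ with $\Poi$ is therefore integral. We expand $\Phi(h)$ spectrally, as in the Kuznetsov formula. The two copies of $\Poi$ pair with an Eisenstein series and with its dual, so the contribution of $\tau$ is a contour integral with denominator $L_+L_-$. By Deligne's theorem the contour separates the zeros of $L_+$ from those of $L_-$. Modulo integers, the integral is then the Grothendieck residue for the ideal $(L_+,L_-)$. This residue is a perfect pairing, and its denominators must be cancelled by cusp forms.

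The principle that a denominator in the spectral expansion of an integral quantity forces a congruence is classical; see Hida \cite{Hid} and Katsurada \cite{Kats}. So is the use of Poincar\'e series with a supercuspidal component; see Gan--Lomel\'i \cite{GL}. What is needed here in addition is to remove the other Eisenstein series, whose number grows with $\Sigma$, without losing the denominator. This is done by the explicit operators of Lemma \ref{lem:hv}.

Our second result is the degenerate case $M=G$. It is an analogue of Ribet's level raising theorem \cite{Rib} and does not use Ihara's lemma. For Drinfeld modular curves, compare \cite{Ras}.

\begin{thm}[Theorem \ref{thm:raising}]
Let $\pi$ be a globally generic cuspidal representation of $G(\A)$, tempered outside a sufficiently large $S$ and supercuspidal at one place. For all but finitely many $\lambda$, the following holds for every $v\notin S$ with $\lambda\nmid|G(k_v)|$. If $\lambda$ divides $L(1,\pi_v,\mathrm{Ad})^{-1}$, then $\pi$ is congruent to a generic cuspidal representation which is ramified and Iwahori-spherical at $v$.
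\end{thm}

Two questions are left open.
\begin{itemize}
\item We prove only one inclusion between the Eisenstein ideal and $(L_+,L_-)$. Ribet's lemma suggests that the other one holds too.
\item Genericity of $\tau$ is essential to the method, as is the compact support of $\Poi$. We say nothing about non-generic $\tau$, or about number fields.
\end{itemize}

\subsection*{Organization of this article}
In \S\ref{sec:review} we recall what is needed about Hecke operators, Eisenstein series and $L$-functions. The main statements and their consequences are in \S\ref{sec:statement}. In \S\ref{sec:pairing} we introduce the functional $\Phi$, prove its integrality and compute its spectral expansion. The proofs are completed in \S\ref{sec:residues}.

\subsection*{Conventions}
For a place $v$ we write $F_v$, $\mathfrak o_v$, $\varpi_v$, $k_v$ for the completion, its integers, a uniformizer and the residue field, and $q_v=q^{\deg v}$. The degree of an id\`ele is defined by $|y|=q^{-\deg y}$.

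We view $\Qb$ inside $\CC$. A prime $\lambda$ of $\Qb$ always has residue characteristic $\ell\neq p$. Its valuation ring is denoted by $\OO$, and $\Lambda:=\OO[t^{\pm1}]$. We write $\oint g$ for $\int_{|t|=1}g(t)\frac{dt}{2\pi i t}$.

Fix a Borel subgroup $B=TU\subset P$ with $T\subset M$. Let $W$ be the Weyl group and $w_0$ its longest element. Let $\hat R\supset\hat R_M$ be the roots of $\hat G\supset\hat M$. The roots in $\nn^+$ are the coroots attached to $N$. Let $\mu$ generate $X^*(M)$, positive on these coroots. Let $a$ generate the group of central cocharacters of $M$, with $\langle\mu,a\rangle>0$. We regard $\mu$ as a cocharacter and $a$ as a character of $\hat T$. Under a $W$-invariant inner product they are proportional, and $\hat R_M$ is the set of roots orthogonal to them.

Put $K_v:=G(\mathfrak o_v)$, and let $I_v^+\subset I_v\subset K_v$ be the preimages of $U(k_v)\subset B(k_v)$. Parabolic induction is normalized. For a group $H$, write $[H]:=H(F)\backslash H(\A)$. Fix a nondegenerate character $\psi$ of $[U]$. Haar measures are chosen so that $[U]$ has volume $1$, as do $K_v$ and $U(\mathfrak o_v)$ for $v\notin S$. For functions on $[G]$, put
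\[
\langle\phi,\phi'\rangle:=\int_{[G]}\phi\,\overline{\phi'},\qquad
\Wh(\phi)(g):=\int_{[U]}\phi(ug)\psi(u)^{-1}\,du .
\]

\section{Review of automorphic forms}\label{sec:review}
Throughout, $S$ is a nonempty finite set of places outside which $\psi$ is unramified.

\subsection{Hecke operators}
An element $y\in\hat T(\CC)$ defines the character $\gamma(\varpi_v)\mapsto\gamma(y)$ of $T(F_v)$, and hence a principal series $I(y)$ of $G(F_v)$. An irreducible representation with $I_v$-fixed vectors is a subquotient of some $I(y)$. We call $y$, taken modulo $W$, its \emph{parameter}. The same terminology applies to $M$. Put
\[
D_v(y):=\prod_{\alpha\in\hat R}\left(1-q_v^{-1}\alpha(y)\right),\qquad
D_v^M(y):=\prod_{\alpha\in\hat R_M}\left(1-q_v^{-1}\alpha(y)\right).
\]

\begin{lemma}\label{lem:kato}
If $D^M_v(y)\neq0$, the principal series of $M(F_v)$ attached to $y$ is irreducible. The same holds for $G$ and $D_v$.
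\end{lemma}
\begin{proof}
By Kato's criterion \cite{Kato}, it remains to check that the stabilizer of $y$ in the Weyl group is generated by the reflections in the roots trivial on $y$. This is Steinberg's theorem, since $\hat G$ and the derived group of $\hat M$ are simply connected.
\end{proof}

Let $R\subset\CC$ be a ring containing $q^{\pm1/2}$. By the theorems of Satake and Bernstein \cite{HKP}, $R[\hat T]^W$ is both the spherical Hecke algebra and the center of the Iwahori--Hecke algebra of $G(F_v)$ over $R$. We regard it as part of the Bernstein center, acting on $I(y)$ by evaluation at $y$ and by zero on the other blocks. Set
\[
\HH_R:=\bigotimes_{v\notin S}R[\hat T]^W .
\]
The algebra $\HH_\OO$ preserves the $\OO$-valued functions on $[G]$ that are invariant under $K_v$ or $I_v$ for each $v\notin S$. An irreducible representation $\pi$ that is Iwahori-spherical outside $S$ determines a character $\nu_\pi$ of $\HH_\CC$.

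By Harder's theorem, cusp forms of a given level and finite order central character have bounded support modulo the center, and form a finite-dimensional space defined over $\Qb$. Scaling an eigenvector to be primitive shows that its eigenvalues under integral Hecke operators lie in $\OO$. In particular its parameters lie in $\hat T(\OO)$.

\subsection{Eisenstein series}\label{sec:eis}
Let $\tau'$ be an irreducible space of cusp forms on $M$ with central character of finite order. Put $\tau'_t:=\tau'\otimes t^{\deg\mu(\cdot)}$. If $\tau'_v$ has parameter $x'_v$, then $\tau'_{t,v}$ has parameter
\[
x'_v(t):=x'_v\,\mu(t)^{\deg v}.
\]
If $\tau'$ is Iwahori-spherical outside $S$, evaluation at the $x'_v(t)$ is a homomorphism $\nu_{\tau'}:\HH_\CC\to\CC[t^{\pm1}]$, defined over $\Qb$. We realize the induced representations $I_P(\tau'_t)$ on one space $I_P(\tau')$ by restriction to $\prod_vK_v$, and write $E(\varphi,t)$ for the Eisenstein series. We use two standard results.

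\medskip\noindent
\textbf{(E1) Spectral decomposition} (\cite{Mor}, \cite[Chapters II, IV, VI]{MW}). The space $L^2([G])$ is the orthogonal sum of the cusp forms and of subspaces indexed by classes of cuspidal data on proper Levi subgroups. For the data on $M$ one can choose representatives $\tau'$ as above and constants $c_{\tau'}>0$ with the following property. The contribution of $\tau'$ to $\langle\phi,\phi'\rangle$, for $\phi,\phi'$ smooth of compact support, is
\[
c_{\tau'}\oint\sum_\varphi\langle\phi,E(\varphi,t)\rangle\langle E(\varphi,t),\phi'\rangle
\]
plus a discrete term coming from the residues of $E(\varphi,t)$ in $0<|t|<1$. Here $\varphi$ runs over an orthonormal basis of $I_P(\tau')$. Only finitely many $\tau'$ contribute at a given level.

\medskip\noindent
\textbf{(E2) Whittaker coefficients} (\cite{CS}, \cite[Chapters 3 and 7]{Sha}; for function fields see \cite{Lom}). If $\varphi$ is spherical outside a finite set $S'\supset S$ and $g\in\prod_{v\in S'}G(F_v)$, then
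\[
\Wh(E(\varphi,t))(g)=\frac{j(\varphi,g,t)}{L_+^{S'}(t,\tau')},
\]
where $j$ is a Laurent polynomial in $t$. If $\tau'$ is globally generic and unramified outside $S'$, then $j(\varphi,1,t)\neq0$ for some such $\varphi$.

\subsection{\texorpdfstring{$L$}{L}-functions}
Suppose that $\tau$ has central character of finite order, and is unramified and tempered outside $S$. Then the $x_v$ are unitary. So \eqref{eqn:L} converges absolutely for $|t|^{\pm1}<1$, and $L_-^S(t)$ is the complex conjugate of $L_+^S(1/\bar t)$.

\begin{lemma}\label{lem:L}
We have $L^S_\pm=\sP_\pm/\sQ_\pm$, where $\sP_\pm$ and $\sQ_\pm$ are polynomials in $t^{\pm1}$ with constant term $1$ and algebraic coefficients. Their zeros are $\lambda$-adic units for every $\lambda$. The zeros of $\sP_+$, $\sP_-$ and $\sQ_\pm$ satisfy $|t|>1$, $|t|<1$ and $|t|=1$ respectively.
\end{lemma}
\begin{proof}
Choose $\Qb_\ell\simeq\CC$ inducing $\lambda$. V.~Lafforgue \cite{Laf} attaches to $\tau$ a continuous homomorphism $\sigma:\pi_1(X\smallsetminus S)\to\hat M(\Qb_\ell)$ whose Frobenius elements have semisimple parts conjugate to the $x_v$. After composing with the Chevalley involution if necessary, these are the geometric Frobenius elements.

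Let $\mathcal V_i$ be the lisse sheaf given by the part of $\nn^\pm$ of $\mu$-weight $i$. It is pure of weight $0$. Since $X\smallsetminus S$ is affine, the trace formula gives
\[
L^S_\pm(t)=\prod_{\pm i>0}\frac{\det(1-q^{-1}t^i\mathrm{Frob}\mid H^1_c(\mathcal V_i))}{\det(1-q^{-1}t^i\mathrm{Frob}\mid H^2_c(\mathcal V_i))}.
\]
The Frobenius eigenvalues are $\ell$-adic units. By \cite[\S3.3]{Del}, their absolute values are at most $q^{1/2}$ on $H^1_c$ and equal to $q$ on $H^2_c$. Hence the fraction is in lowest terms, and so does not depend on $\lambda$. It is defined over $\Qb$ because its Taylor coefficients are algebraic.
\end{proof}

For a finite set $\Sigma$ disjoint from $S$ we get $L_\pm^{S\cup\Sigma}=\sP^\Sigma_\pm/\sQ_\pm$, where
\[
\sP_\pm^\Sigma(t):=\sP_\pm(t)\prod_{v\in\Sigma}\det\left(1-q_v^{-1}x_v(t)\mid\nn^\pm\right).
\]
The zeros of $\sP^\Sigma_\pm$ have the same properties as those of $\sP_\pm$.

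\section{Statement of a variant of the conjecture}\label{sec:statement}
\subsection{The data}\label{sec:data}
We fix an irreducible space $\tau$ of cusp forms on $M$ such that
\begin{itemize}
\item $\tau$ is globally generic, with central character of finite order;
\item $\tau$ is unramified and tempered outside $S$;
\item $\tau_{v_0}$ is supercuspidal for some $v_0\in S$.
\end{itemize}
The generalized Ramanujan conjecture predicts that temperedness follows from genericity. We take $\tau$ among the representatives in (E1), and write $\nu:=\nu_\tau$.

Fix a principal congruence subgroup $J_S\subset\prod_{v\in S}K_v$. We take it so small that $\psi$ is trivial on its intersection with $U(\A)$, and that $j(\varphi,1,t)\neq0$ for some $\varphi\in I_P(\tau)$ fixed by $J_S\prod_{v\notin S}K_v$.

Ray class groups of degree zero are finite. So there is an integer $m_0\geq1$ such that every id\`ele class character trivial on $a^{-1}(J_S)\prod_{v\notin S}\mathfrak o_v^\times$ has $m_0$-th power of the form $c^{\deg}$. Put $m:=m_0\deg v_0$. For a character $b$ of $\hat T$, put $\theta_b:=b^m+b^{-m}$, and define
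\[
\rho(y):=\prod_{b\in Wa\smallsetminus\{\pm a\}}\left(\theta_a(y)-\theta_b(y)\right),\qquad
\sR_\Sigma(t):=\prod_{v\in\Sigma}\rho(x_v(t)).
\]
We call $y\in\hat T(\OO)$ \emph{regular modulo $\lambda$} if $\rho(y)$ is a unit, that is,
\begin{equation}\label{eqn:regular}
a(y)^m\not\equiv b(y)^{\pm m}\pmod\lambda\quad\text{for all }b\in Wa\smallsetminus\{\pm a\}.
\end{equation}

Let $\Pi_\Sigma$ be the finite set of globally generic cuspidal representations of $G(\A)$ which have nonzero vectors fixed by $J_S\prod_{v\in\Sigma}I_v\prod_{v\notin S\cup\Sigma}K_v$. Put
\[
\mathfrak a_\Sigma:=\bigcap_{\pi\in\Pi_\Sigma}\ker\left(\nu_\pi:\HH_\OO\to\OO\right),\qquad
\mathbb T_\Sigma:=\HH_\OO/\mathfrak a_\Sigma .
\]
The \emph{Eisenstein ideal} $\mathfrak I_\Sigma\subset\Lambda$ is the ideal generated by $\nu(\mathfrak a_\Sigma)$.

\subsection{The main statements}
\begin{theorem}\label{thm:main}
There are an integer $n\geq1$ divisible by $p$ and a nonzero $\Delta\in\Qb[t^{\pm1}]$, independent of $\lambda$ and $\Sigma$, with the following properties. For every $\lambda\nmid n$, we have $\Delta\in\sQ_+\sQ_-\Lambda$. For every such $\lambda$ and every finite set $\Sigma$ disjoint from $S$ with $\lambda\nmid\prod_{v\in\Sigma}|G(k_v)|$, we have
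\[
\Delta\,\sR_\Sigma\,\mathfrak I_\Sigma\subset\left(\sP_+^\Sigma,\sP_-^\Sigma\right).
\]
\end{theorem}
The proof is given in \S\ref{sec:proof}.

\begin{corollary}\label{cor:congruence}
Let $\lambda$ and $\Sigma$ be as in Theorem \ref{thm:main}, and let $t_0\in\OO^\times$ satisfy $\Delta(t_0)\sR_\Sigma(t_0)\in\OO^\times$. Then $h\mapsto\nu(h)(t_0)$ induces a surjection
\[
\mathbb T_\Sigma\longrightarrow\OO\big/\left(L_+^{S\cup\Sigma}(t_0),L_-^{S\cup\Sigma}(t_0)\right).
\]
If $\lambda$ divides both $L$-values, then some $\pi\in\Pi_\Sigma$ satisfies $\nu_\pi(h)\equiv\nu(h)(t_0)\pmod\lambda$ for all $h\in\HH_\OO$.
\end{corollary}
\begin{proof}
Evaluate the inclusion of Theorem \ref{thm:main} at $t_0$, noting that $\sQ_\pm(t_0)$ are units. This gives the surjection. If $\lambda$ divides both values, the maximal ideal $\mathfrak m=\{h:\nu(h)(t_0)\in\lambda\}$ contains $\mathfrak a_\Sigma$. Being prime, it contains $\ker\nu_\pi$ for some $\pi$. As $\OO$ is local, $\mathfrak m=\nu_\pi^{-1}(\lambda)$.
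\end{proof}

\begin{remark}
Here is the form closest to \cite{BD}. Take $\infty\in\Sigma$, and let $t_0$ be a zero of $\det(1-q_\infty^{-1}x_\infty(t)\mid\nn^-)$. Then $t_0$ is a $\lambda$-adic unit, $|t_0|<1$, and $L_-^{S\cup\Sigma}(t_0)=0$. Under the hypotheses of Corollary \ref{cor:congruence}, we obtain a congruence modulo the single value $L_+^{S\cup\Sigma}(t_0)$. The number $\sR_\Sigma(t_0)$ is nonzero. Indeed, $|t_0|\neq1$, and $|\langle\mu,b\rangle|<\langle\mu,a\rangle$ for $b\in Wa\smallsetminus\{\pm a\}$ by the Cauchy--Schwarz inequality.
\end{remark}

\begin{theorem}\label{thm:raising}
Let $\pi$ be a globally generic cuspidal representation of $G(\A)$, unramified and tempered outside $S$ with parameters $y_v$, and supercuspidal at some $v_0\in S$. There is an integer $n$ with the following property. If $\lambda\nmid n$, $v\notin S$, $\lambda\nmid|G(k_v)|$ and $D_v(y_v)\in\lambda$, then there is a globally generic cuspidal $\pi'$, unramified outside $S\cup\{v\}$, such that $\pi'_v$ is ramified and Iwahori-spherical, and $\nu_{\pi'}\equiv\nu_\pi\pmod\lambda$.
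\end{theorem}
The proof is given in \S\ref{sec:raising}. When $\lambda\nmid|G(k_v)|$, the numbers $D_v(y_v)$ and $L(1,\pi_v,\mathrm{Ad})^{-1}$ differ by a unit.

\subsection{Remarks on the hypotheses}
\begin{proposition}\label{prop:many}
Assume the following.
\begin{enumerate}
\item[(i)] There is a place $v_1\notin S$ such that the only characters of $\hat T$ taking $x_{v_1}$ to a root of unity are rational multiples of $a$.
\item[(ii)] There are distinct roots $\beta,\beta'$ in $\nn^+$ such that $\beta+\beta'$ is not proportional to any $a\pm b$ with $b\in Wa\smallsetminus\{\pm a\}$.
\end{enumerate}
Then for infinitely many $\ell$ there are $\lambda\mid\ell$, $t_0$ and $\Sigma=\{v\}$ satisfying all the hypotheses of Corollary \ref{cor:congruence}, with $\lambda$ dividing both $L$-values.
\end{proposition}
\begin{proof}
By (ii) there is $Y\in X_*(\hat T)$ with $\beta(Y)=-\beta'(Y)\neq0$ and $a(Y)\neq\pm b(Y)$ for all $b\in Wa\smallsetminus\{\pm a\}$. Let $(\gamma_i)$ be a basis of the characters of $\hat T$ that are trivial on the image of $\mu$. By (i) and temperedness, $q_{v_1}$ and the $\gamma_i(x_{v_1})$ are multiplicatively independent.

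Let $E$ be a number field over which $x_{v_1}$ is defined. Fix a large prime $r$ and a primitive $r$-th root of unity $\zeta$. By Kummer theory and Chebotarev's theorem, there are infinitely many $\lambda\mid\ell$, with $\ell$ split in $E(\zeta)$, such that
\[
q_{v_1}^k\equiv\zeta^{\beta(Y)},\qquad \gamma_i(x_{v_1})^k\equiv\zeta^{\gamma_i(Y)},\qquad\text{where }k:=(\ell-1)/r .
\]
Since $x_{v_1}^k$ is $r$-torsion modulo $\lambda$ and $r$ is large, $x_{v_1}^k\equiv Y(\zeta)\mu(\zeta')$ for some $r$-th root of unity $\zeta'$. The equation $t_0^{k\deg v_1}\zeta'\equiv1$ has at least $k$ solutions modulo $\lambda$. For large $\ell$ we may therefore choose one with $\Delta(t_0)$ a unit.

Approximate $\mathrm{Frob}_{v_1}^k$ by Frobenius elements in $\pi_1(X\smallsetminus S)$, and use the homomorphism $\sigma$ from Lemma \ref{lem:L}. We find a place $v$ with $x_v\equiv x_{v_1}^k$ up to the Weyl group of $M$, and with $\deg v\equiv k\deg v_1$ modulo the orders of $q$ and $t_0$ in the residue field. Then $x_v(t_0)\equiv Y(\zeta)$ and $q_v\equiv\zeta^{\beta(Y)}$.

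The roots $\beta$ and $-\beta'$ now show that $\sP^{\{v\}}_\pm(t_0)\in\lambda$. For large $r$, condition \eqref{eqn:regular} holds, and $\lambda\nmid|G(k_v)|$ because $q_v$ has order $r$ modulo $\lambda$.
\end{proof}

Condition (i) says that one Satake parameter is in general position, and (ii) concerns only the root system. For $\mathrm{GL}(1)\times\mathrm{SO}(2k+1)\subset\mathrm{SO}(2k+3)$ we have $a=e_0$ and $Wa=\{\pm e_j\}$, and one can take $\beta=2e_0$, $\beta'=e_0+e_1$. For $E_7$ in $E_8$, the character $a$ is the highest root. Take $\beta,\beta'$ with $(a,\beta)=(a,\beta')=(\beta,\beta')=1$. The quantity $(a,\xi)^2/(\xi,\xi)$ equals $2/3$ for $\xi=\beta+\beta'$, whereas it equals $3/2$, $1$ or $1/2$ for $\xi=a\pm b$.

\section{The pairing of Poincar\'e series}\label{sec:pairing}
\subsection{Definition and integrality}
Let $e$ be the idempotent of the Bernstein center of $G(F_{v_0})$ attached to the inertial class of $(M,\tau_{v_0})$. For an unramified twist $\xi$ of $\tau_{v_0}$, let $s(\xi)$ be the value of its central character at $a(\varpi_{v_0})^{m_0}$. The normalizer of $M$ sends $a$ to $\pm a$. Hence $\xi\mapsto s(\xi)+s(\xi)^{-1}$ defines an element $z=ez$ of the Bernstein center \cite{Ber}.

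On $J_S$-invariant functions, $e$ and $z$ act by finite combinations of double coset operators. The coefficients are algebraic, since $\tau_{v_0}$ is defined over $\Qb$. Choose $n_0$, divisible by $p$, such that they lie in $\OO$ whenever $\lambda\nmid n_0$.

For $v\notin S$, choose $d_v\in T(F_v)$ on which every simple root takes the value $\varpi_v^{-1}$. This is possible because $G$ is adjoint. The character $u\mapsto\psi(d_vud_v^{-1})$ of $U(\mathfrak o_v)$ factors through a nondegenerate character $\chi_v$ of $U(k_v)$, which we inflate to $I_v^+$. Put
\[
J_\Sigma:=J_S\prod_{v\in\Sigma}I_v^+\prod_{v\notin S\cup\Sigma}K_v,\qquad
\chi:=\prod_{v\in\Sigma}\chi_v,\qquad d:=\prod_{v\in\Sigma}d_v .
\]
Let $f_\Sigma$ be the function supported on $U(\A)dJ_\Sigma$ with $f_\Sigma(udk)=\psi(u)\chi(k)$. Define
\[
\Poi_\Sigma(g):=\sum_{\gamma\in U(F)\backslash G(F)}f_\Sigma(\gamma g).
\]
Since $[U]$ is compact, the sum is finite and $\Poi_\Sigma$ has compact support on $[G]$. Its values are algebraic integers. Let $V_\Sigma$ be the volume of $U(\A)\backslash U(\A)dJ_\Sigma$. Unfolding gives
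\begin{equation}\label{eqn:unfold}
\langle\phi,\Poi_\Sigma\rangle=V_\Sigma\,\Wh(\phi)(d)
\end{equation}
for every $\phi$ transforming under $J_\Sigma$ by $\chi$.

Let $e_{\St,v}$ be the central idempotent of the Steinberg representation of $G(k_v)$, and put $\epsilon_\Sigma:=e\prod_{v\in\Sigma}e_{\St,v}$. For $h\in\HH_\CC[z]$, define
\[
\Phi_\Sigma(h):=V_\Sigma^{-1}\langle h\epsilon_\Sigma\Poi_\Sigma,\Poi_\Sigma\rangle=\Wh(h\epsilon_\Sigma\Poi_\Sigma)(d).
\]
This is algebraic for $h\in\HH_{\Qb}[z]$.

\begin{lemma}\label{lem:integral}
If $\lambda\nmid n_0\prod_{v\in\Sigma}|G(k_v)|$, then $\Phi_\Sigma(h)\in\OO$ for all $h\in\HH_\OO[z]$.
\end{lemma}
\begin{proof}
For $v\in\Sigma$, the ring $\OO[G(k_v)]e_{\St,v}$ is a matrix algebra over $\OO$. Let $e_{\chi_v}$ and $e_B$ be the idempotents of $(U(k_v),\chi_v)$ and of the trivial character of $B(k_v)$. Both $e_{\chi_v}e_{\St,v}$ and $e_Be_{\St,v}$ have rank one in this matrix algebra. So there are $\eta_v,\eta'_v\in\OO[G(k_v)]$ with $\eta_v\eta'_v=e_{\chi_v}e_{\St,v}$ and $\eta'_v=e_B\eta'_v$.

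Let $\eta$ and $\eta'$ be their products over $v\in\Sigma$. Since $h$ is central,
\[
h\epsilon_\Sigma\Poi_\Sigma=\eta\,h\,e\,\eta'\,\Poi_\Sigma .
\]
The function $\eta'\Poi_\Sigma$ is $\OO$-valued and $I_v$-invariant for $v\in\Sigma$. Therefore the right-hand side is $\OO$-valued. Finally, $[U]$ is a single orbit of a compact open pro-$p$ subgroup of $U(\A)$. So $\Wh(\cdot)(d)$ is a finite sum of values multiplied by roots of unity, divided by a power of $p$.
\end{proof}

\subsection{A local computation}
The following formula agrees with the local factors of Lapid--Mao \cite{LM}. Put
\[
\kappa_v:=q_v^{-\dim U}(q_v-1)^{-\dim T}.
\]
This is a unit in $\OO$ when $\lambda\nmid|G(k_v)|$.

\begin{lemma}\label{lem:local}
Let $v\notin S$ and let $y\in\hat T(\CC)$ be unitary. The $(I_v^+,\chi_v)$-eigenspace of $I(y)$ is a line $\CC\varphi^1$, on which $e_{\St,v}$ acts as the identity. Let $\varphi^0$ be a spherical vector and $\omega$ a $\psi_v$-Whittaker functional on $I(y)$. Then
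\[
\vol\left(U(F_v)\backslash U(F_v)d_vI_v^+\right)\frac{|\omega(d_v\varphi^1)|^2}{\|\varphi^1\|^2}
=\frac{\kappa_v}{D_v(y)}\cdot\frac{|\omega(\varphi^0)|^2}{\|\varphi^0\|^2}.
\]
\end{lemma}
\begin{proof}
The eigenspace is that of $\chi_v$ in $\mathrm{Ind}_{B(k_v)}^{G(k_v)}\mathbf 1$. As $\chi_v$ is nondegenerate, only the big Bruhat cell supports an eigenvector. Thus the eigenspace is spanned by the section $\varphi^1$ supported on $B(F_v)w_0I_v^+=B(F_v)w_0U(\mathfrak o_v)$ with $\varphi^1(w_0k)=\chi_v(k)$. It lies in the Steinberg constituent, which contains $\chi_v$.

By uniqueness of Whittaker functionals we may take for $\omega$ the Jacquet integral
\[
\omega(\varphi)=\int_{U(F_v)}\varphi(w_0u)\psi_v(u)^{-1}\,du .
\]
We use the $L^2$-norm on $K_v$. With $\|\varphi^0\|=1$, the Casselman--Shalika formula \cite{CS} gives $|\omega(\varphi^0)|^2=D_v(y)$.

Put $\delta:=\vol(d_vU(\mathfrak o_v)d_v^{-1})$ and substitute $u=d_vu'd_v^{-1}$. The integrand in $\omega(d_v\varphi^1)$ becomes a constant of absolute value $\delta^{-1/2}$, supported on $u'\in U(\mathfrak o_v)$. The Jacobian is $\delta$. Hence $|\omega(d_v\varphi^1)|^2=\delta$. Moreover,
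\[
\|\varphi^1\|^2=\frac{q_v^{\dim U}}{[K_v:I_v]},\qquad
\vol\left(U(F_v)\backslash U(F_v)d_vI_v^+\right)=\frac{\delta^{-1}}{[K_v:I_v]\,(q_v-1)^{\dim T}} .
\]
So the left-hand side equals $\kappa_v$, as does the right-hand side.
\end{proof}

\subsection{The spectral expansion}
Call a representative $\tau'$ in (E1) a \emph{$\Sigma$-family} if $\epsilon_\Sigma I_P(\tau')$ contains a nonzero $(J_\Sigma,\chi)$-eigenvector. There are finitely many. A $\Sigma$-family is unramified outside $S\cup\Sigma$. It is Iwahori-spherical at $\Sigma$, since the Steinberg representation has a $B(k_v)$-fixed vector. If it is unramified at $\Sigma$, it is also an $\varnothing$-family.

\begin{proposition}\label{prop:spectral}
For $h\in\HH_\CC[z]$ we have
\[
\Phi_\Sigma(h)=\Phi_\Sigma^{\mathrm{cusp}}(h)+\sum_{\tau'}\Phi_{\Sigma,\tau'}(h),
\]
where $\tau'$ runs over the $\Sigma$-families, and the terms have the following properties.
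\begin{enumerate}
\item[(i)] $\Phi_\Sigma^{\mathrm{cusp}}(h)=0$ if $h$ kills every $\pi\in\Pi_\Sigma$.
\item[(ii)] $\Phi_{\Sigma,\tau'}(h)=0$ if $h$ kills $I_P(\tau'_t)$ for all $t$.
\item[(iii)] If $\tau'$ is unramified and tempered outside $S$, then
\[
\Phi_{\Sigma,\tau'}(h)=\oint\nu_{\tau'}(h)\,\frac{\sJ_{\tau'}(t)}{L^S_+(t,\tau')L^S_-(t,\tau')}\prod_{v\in\Sigma}\frac{\kappa_v}{D_v(x'_v(t))}.
\]
Here $\nu_{\tau'}(h)$ is the eigenvalue of $h$ on $I_P(\tau'_t)$, and $\sJ_{\tau'}$ is a Laurent polynomial independent of $\Sigma$. It is nonnegative on $|t|=1$, and $\sJ_\tau\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply (E1) to $\langle h\epsilon_\Sigma\Poi_\Sigma,\Poi_\Sigma\rangle$. If $e$ does not kill the representations induced from a proper Levi subgroup $M'$, then $M'$ contains a conjugate of $M$. Since $M$ is maximal, $M'$ is conjugate to $M$. So only cusp forms and $\Sigma$-families contribute. By \eqref{eqn:unfold}, the cusp forms that contribute are globally generic, and hence belong to $\Pi_\Sigma$. This gives the expansion, (i) and (ii).

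Let $\tau'$ be as in (iii). The Euler product for $1/L_+^{S'}(t,\tau')$ converges absolutely for $|t|<1$. By (E2), the Whittaker coefficients of $E(\varphi,t)$ are holomorphic on $0<|t|<1$. The residues of $E(\varphi,t)$ are therefore orthogonal to $\Poi_\Sigma$. By \eqref{eqn:unfold},
\[
\Phi_{\Sigma,\tau'}(h)=c_{\tau'}\oint\nu_{\tau'}(h)\,V_\Sigma\sum_\varphi\left|\Wh(E(\varphi,t))(d)\right|^2,
\]
where $\varphi$ runs over an orthonormal basis of the $(J_\Sigma,\chi)$-eigenspace of $\epsilon_\Sigma I_P(\tau')$.

For $\Sigma=\varnothing$, (E2) gives (iii), with $\sJ_{\tau'}=c_{\tau'}V_\varnothing\sum_\varphi|j(\varphi,1,t)|^2$ on the unit circle. We have $\sJ_\tau\neq0$ by the choice of $J_S$.

For general $\Sigma$, fix $t$ with $|t|=1$. The functional $\varphi\mapsto\Wh(E(\varphi,t))(1)$ is a product of local Whittaker functionals. By Lemma \ref{lem:kato}, the component of $I_P(\tau'_t)$ at $v\in\Sigma$ is $I(x'_v(t))$. By Lemma \ref{lem:local}, passing from $\varnothing$ to $\Sigma$ multiplies the integrand by $\prod_{v\in\Sigma}\kappa_v/D_v(x'_v(t))$.
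\end{proof}

\section{The Eisenstein term as a residue}\label{sec:residues}
\subsection{Families with the same Hecke eigenvalues}\label{sec:families}
For $v\notin S$, the elements $a(x_v(t))^{\pm1}$ are roots of monic polynomials over $\nu(\OO[\hat T]^W)$, whose degrees do not depend on $\lambda$. They are unit multiples of $t^{\pm k}$ for some $k>0$. Hence there is an integer $k_0$, independent of $\lambda$, such that
\begin{equation}\label{eqn:finite}
\Lambda=\sum_{|j|\leq k_0}\nu(\HH_\OO)\,t^j .
\end{equation}
The same holds over $\Qb$, and for any $\varnothing$-family $\tau'$. Thus $\nu_{\tau'}$ defines a finite morphism from $\Gm$ onto a curve in $\operatorname{Spec}\HH_{\Qb}$.

Write $\tau'\sim\tau$ if the two curves coincide, that is, if $\ker\nu_{\tau'}=\ker\nu$. Put $W':=\{w\in W:wa=\pm a\}$. This group preserves $\hat R_M$ and the function $\rho$.

\begin{lemma}\label{lem:families}
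Let $\tau'\sim\tau$. Every one-dimensional irreducible component $C$ of $\{(t,t'):\nu(t)=\nu_{\tau'}(t')\}$ is given by $t'=\zeta t^{\pm1}$, with $\zeta$ a root of unity, and there is at least one such component. On $C$ we have $x'_v(t')=w_vx_v(t)$ with $w_v\in W'$, for every $v\notin S$. In particular $\tau'$ is tempered outside $S$, and
\[
L^S_+(t',\tau')L^S_-(t',\tau')=L^S_+(t)L^S_-(t).
\]
\end{lemma}
\begin{proof}
Both projections of the set are finite and surjective, so a component $C$ exists, and $t,t'$ are nonconstant on it. By irreducibility, for each $v$ a single $w_v\in W$ satisfies $x'_v(t')=w_vx_v(t)$ on $C$. Hence $\mu(t')\cdot(w_v\mu)(t)^{-1}$ is constant on $C$.

The monomials in $t,t'$ that are constant on $C$ form a group of rank at most one. So $w_v\mu$ is proportional to $\mu$. It follows that $w_v\mu=\pm\mu$ and $t'=\zeta t^{\pm1}$, with the same sign for all $v$. The values $a(x_v)$ and $a(x'_v)$ are roots of unity, hence so is $\zeta$. Finally, $w_v$ preserves the set of roots in $\nn^+\oplus\nn^-$, which gives the last identity.
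\end{proof}

Let $\Gamma$ be the finite group of maps $t\mapsto\zeta t^{\pm1}$ that preserve $\nu$, and put $\Tr:=\sum_{\gamma\in\Gamma}\gamma^*$. Lemma \ref{lem:families} with $\tau'=\tau$ shows that the fraction field of $\nu(\HH_{\Qb})$ is $\Qb(t)^\Gamma$. We may therefore choose $\mathfrak f\neq0$ in $\nu(\HH_{\Qb})$, and elements $g_j\in\HH_{\Qb}$, such that
\begin{equation}\label{eqn:conductor}
\nu(g_j)=\mathfrak f\,\Tr(t^j)\qquad(|j|\leq k_0).
\end{equation}
Distinct irreducible curves do not contain each other. So we may also choose $h_0\in\HH_{\Qb}$ with $\nu(h_0)\neq0$ that kills every $\varnothing$-family $\tau'\not\sim\tau$.

For each $\varnothing$-family $\tau'\sim\tau$, rewrite $\sJ_{\tau'}$ in the variable $t$ using one component $C$. Let $\sJ$ be the average over $\Gamma$ of the sum of these Laurent polynomials. By positivity, $\sJ\neq0$. The changes of variable preserve the unit circle and its Haar measure. Proposition \ref{prop:spectral} thus gives
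\begin{equation}\label{eqn:base}
\Phi_\varnothing(hh_0)=\oint\nu(hh_0)\,\frac{\sJ\,\sQ_+\sQ_-}{\sP_+\sP_-}
\end{equation}
for every $h\in\HH_\CC$ that kills $\Pi_\varnothing$.

\begin{lemma}
The coefficients of $\sJ$ are algebraic.
\end{lemma}
\begin{proof}
Choose $h\in\HH_{\Qb}$ that kills the finite set $\Pi_\varnothing$ and satisfies $\nu(h)\neq0$. By \eqref{eqn:finite} and \eqref{eqn:conductor}, we have $\mathfrak f\,\Tr(t^j)\in\nu(\HH_{\Qb})$ for all $j$. By \eqref{eqn:base}, the $\Gamma$-invariant function $\mathfrak f\,\nu(hh_0)\sJ\sQ_+\sQ_-/(\sP_+\sP_-)$ therefore has algebraic Fourier coefficients on the unit circle. Multiplying by $\sP_+\sP_-$ shows that $\mathfrak f\,\nu(hh_0)\sJ\sQ_+\sQ_-\in\Qb[t^{\pm1}]$.
\end{proof}

We can now define
\[
\Delta:=\mathfrak f\cdot\nu(h_0)\cdot\sJ\cdot\sQ_+\sQ_- .
\]
Let $n$ be a multiple of $n_0|\Gamma|$ such that $h_0$, the $g_j$, $\mathfrak f$ and $\sJ$ are defined over $\OO$ for all $\lambda\nmid n$. None of these choices involves $\Sigma$.

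\subsection{Removing the ramified families}
The operator $h_0$ does not deal with the $\Sigma$-families that are ramified somewhere in $\Sigma$. The function $D_v^M$ vanishes on those ramified at $v$, but it is not $W$-invariant. We use $z$ to get around this.

\begin{lemma}\label{lem:hv}
For each $v\in\Sigma$ there is $h_v\in\HH_\OO[z]$ that acts on $I_P(\tau'_t)$, for every $\Sigma$-family $\tau'$, by the scalar
\[
D_v^M(x'_v(t))\,\rho(x'_v(t)).
\]
This scalar is zero if $\tau'_v$ is ramified.
\end{lemma}
\begin{proof}
Let $\omega'$ be the central character of $\tau'_t$ composed with $a$. It is trivial on $a^{-1}(J_S)$, because $J_S$ is normal in $\prod_{v\in S}K_v$. It is unramified outside $S$, because $\tau'$ is Iwahori-spherical there. Hence $\omega'^{\,m_0}=c^{\deg}$ for some $c\in\CC^\times$, and $z$ acts by $c^{\deg v_0}+c^{-\deg v_0}$.

Put $y:=x'_v(t)$. Then $a(y)=\omega'(\varpi_v)$, so $a(y)^m=c^{\deg v\deg v_0}$. Let $z_v\in\mathbb Z[z]$ be the polynomial that sends $s+s^{-1}$ to $s^{\deg v}+s^{-\deg v}$. It acts by $\theta_a(y)$.

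The function
\[
H:=D_v^M\prod_{b\in Wa\smallsetminus\{\pm a\}}(z_v-\theta_b)\ \in\ \OO[\hat T][z]
\]
is $W'$-invariant. Define
\[
h_v(y):=\sum_{w\in W'\backslash W}H(wy),
\]
an element of $\OO[\hat T]^W[z]$, placed at $v$. Evaluate it at $z_v=\theta_a(y)$. If $w\notin W'$, the factor indexed by $b=wa$ vanishes, since $\theta_{wa}(wy)=\theta_a(y)$. The remaining term is $D^M_v(y)\rho(y)$.

If $\tau'_v$ is ramified, it is a non-spherical subquotient of the principal series of $M(F_v)$ attached to $y$. That principal series is then reducible, so $D_v^M(y)=0$ by Lemma \ref{lem:kato}.
\end{proof}

\subsection{Residue duality}
The next lemma is an elementary case of duality for the Grothendieck residue.

\begin{lemma}\label{lem:residue}
Let $A_+,A_-\in\Lambda$ have extreme coefficients in $\OO^\times$. Suppose that the zeros of $A_+$ in $\CC^\times$ satisfy $|t|>1$, and those of $A_-$ satisfy $|t|<1$. If $g\in\Lambda$ and
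\[
\oint\frac{g\,g'}{A_+A_-}\in\OO\qquad\text{for all }g'\in\Lambda,
\]
then $g\in(A_+,A_-)$.
\end{lemma}
\begin{proof}
After multiplying by a unit of $\Lambda$, we may assume that $A_-$ is a monic polynomial of degree $r$ with unit constant term. Then $\mathcal R:=\Lambda/(A_-)$ is free over $\OO$ with basis $1,t,\dots,t^{r-1}$. For $y\in\mathcal R\otimes\Qb$, let $\operatorname{res}(y)$ be the sum of the residues of $y\,dt/A_-$ at the zeros of $A_-$.

We have $\operatorname{res}(t^j)=0$ for $0\leq j<r-1$, and $\operatorname{res}(t^{r-1})=1$. So $\operatorname{res}(\mathcal R)\subset\OO$, and $(y,y')\mapsto\operatorname{res}(yy')$ is a perfect pairing on $\mathcal R$.

The element $A_+$ is invertible in $\mathcal R\otimes\Qb$. The integral in the statement equals $\operatorname{res}(gg't^{-1}A_+^{-1})$ plus a residue at $t=0$. The latter lies in $\OO$, because $A_+A_-$ is invertible in $\OO[[t]][t^{-1}]$. By perfectness, $gA_+^{-1}\in\mathcal R$. This means that $g\in(A_+,A_-)$.
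\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda$ and $\Sigma$ be as in the statement. By construction, $\Delta\in\sQ_+\sQ_-\Lambda$. Take $h\in\mathfrak a_\Sigma$ and $g'\in\Lambda$. By \eqref{eqn:finite} and \eqref{eqn:conductor}, there is $h'\in\HH_\OO$ with $\nu(h')=\mathfrak f\,\Tr(g')$. Put
\[
\tilde h:=h\,h'\,h_0\prod_{v\in\Sigma}h_v\ \in\ \HH_\OO[z].
\]
By Lemma \ref{lem:integral}, $\Phi_\Sigma(\tilde h)\in\OO$.

Now expand $\Phi_\Sigma(\tilde h)$ by Proposition \ref{prop:spectral}. The factor $h$ kills the cuspidal term. The factors $h_v$ kill the families that are ramified somewhere in $\Sigma$. The remaining families are $\varnothing$-families, and $h_0$ kills those with $\tau'\not\sim\tau$.

For $\tau'\sim\tau$, Lemma \ref{lem:families} allows us to apply Proposition \ref{prop:spectral} (iii) and to pass to the variable $t$. By Lemma \ref{lem:hv}, the place $v\in\Sigma$ contributes the factor
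\[
\frac{\kappa_v\,D_v^M(x_v(t))\,\rho(x_v(t))}{D_v(x_v(t))}
=\frac{\kappa_v\,\rho(x_v(t))}{\det(1-q_v^{-1}x_v(t)\mid\nn^+)\det(1-q_v^{-1}x_v(t)\mid\nn^-)} .
\]
Thus the factor $D^M_v$ cancels, and the Euler factors of $\sP^\Sigma_\pm$ remain in the denominator. With $\kappa:=\prod_{v\in\Sigma}\kappa_v$, we obtain
\[
\Phi_\Sigma(\tilde h)=\kappa\oint\Tr(g')\,\frac{\Delta\,\sR_\Sigma\,\nu(h)}{\sP_+^\Sigma\sP_-^\Sigma}
=\kappa\,|\Gamma|\oint g'\,\frac{\Delta\,\sR_\Sigma\,\nu(h)}{\sP_+^\Sigma\sP_-^\Sigma}.
\]
The second equality holds because the fraction is $\Gamma$-invariant, by Lemma \ref{lem:families}.

Both $\kappa$ and $|\Gamma|$ are units, and $g'$ is arbitrary. By Lemma \ref{lem:L}, we may apply Lemma \ref{lem:residue} with $A_\pm=\sP^\Sigma_\pm$. We conclude that $\Delta\,\sR_\Sigma\,\nu(h)\in(\sP_+^\Sigma,\sP_-^\Sigma)$.
\end{proof}

\subsection{Level raising}\label{sec:raising}
\begin{proof}[Proof of Theorem \ref{thm:raising}]
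Repeat the constructions of \S\ref{sec:pairing}, with $e$ now the idempotent of the supercuspidal representation $\pi_{v_0}$, and without $z$. Take $J_S$ so small that $\Wh(\cdot)(1)$ is nonzero on the $J_\varnothing$-fixed vectors of $\pi$. The idempotent $e$ kills all Eisenstein series, so only cusp forms occur in $\Phi_\Sigma$. Lemma \ref{lem:integral} holds with the same proof.

Choose $h_0\in\HH_{\Qb}$ with $\nu_\pi(h_0)=1$ that kills every $\pi'\in\Pi_\varnothing$ with $\nu_{\pi'}\neq\nu_\pi$. The number $c:=\Phi_\varnothing(h_0)$ is algebraic and positive. Choose $n$ such that, for $\lambda\nmid n$, the operators $e$ and $h_0$ are integral and $c$ is a unit.

Let $\lambda$ and $v$ be as in the statement. Suppose that $h\in\HH_\OO$ kills every member of $\Pi_{\{v\}}$ that is ramified at $v$. The cusp forms contributing to $\Phi_{\{v\}}(hh_0)$ are then unramified at $v$ and have Hecke character $\nu_\pi$. By Lemma \ref{lem:kato}, their component at $v$ is $I(y_v)$. Lemmas \ref{lem:local} and \ref{lem:integral} give
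\[
\frac{c\,\kappa_v\,\nu_\pi(h)}{D_v(y_v)}=\Phi_{\{v\}}(hh_0)\in\OO .
\]
Hence $\nu_\pi(h)\in D_v(y_v)\OO\subset\lambda$. As in the proof of Corollary \ref{cor:congruence}, it follows that $\nu_{\pi'}\equiv\nu_\pi\pmod\lambda$ for some $\pi'\in\Pi_{\{v\}}$ that is ramified at $v$.
\end{proof}

\end{document}
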